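\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\sca}[1]{\langle#1\rangle}
\newcommand{\nor}[1]{\Vert #1\Vert}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rf}{Ref}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Lim}{Lim}

\title{Hyperreflexive operator algebras from cancellative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the left regular representation of any cancellative monoid generates a hyperreflexive algebra, with distance constant less than $6$. The same bound holds for all weak-* closed subspaces of the commutant of the right regular representation. For the discrete Heisenberg semigroup, and for the analytic Toeplitz operators in any number of variables, the constant is at most $2+\sqrt2$. An example shows that left cancellation alone does not even imply reflexivity.
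\end{abstract}

\maketitle

\section{Introduction}

An operator algebra is reflexive when it can be recovered from its invariant subspaces, and hyperreflexive when these subspaces also determine, up to a constant, the distance of an arbitrary operator from the algebra. The von Neumann algebra of a discrete group has both properties, by the bicommutant theorem and by work of Christensen \cite{chr}. (A distance constant valid for all von Neumann algebras is given in the recent preprint \cite{oai}, which we do not use.) If the group is replaced by a left cancellative monoid $P$, the left translations are isometries of $\ell^2(P)$. They generate a weak-* closed algebra $\cl T_L(P)$ which is in general not selfadjoint.

For $P=\bb Z_+$ this is the algebra of analytic Toeplitz operators. Sarason \cite{sar} proved that it is reflexive, and Davidson \cite{dav} that it is hyperreflexive with constant at most $19$. Kli\'s and Ptak \cite{kp} lowered the bound to $13$; see \cite{ptak} for a survey that includes several variables. Reflexivity for commutative $P$ is a case of Bercovici's theorem on commuting isometries \cite{ber94}. For free monoids, reflexivity is due to Arias--Popescu \cite{ap} and hyperreflexivity to Davidson--Pitts \cite{dp}. Bercovici \cite{ber98} obtained the constant $3$ for every weakly closed space that commutes with two isometries having orthogonal ranges. This covers the cancellative monoids with two disjoint left ideals.

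The discrete Heisenberg semigroup $\bb H^+$ is not commutative, and any two of its left ideals meet. Anoussis, Katavolos and Todorov \cite{akt} proved that $\cl T_L(\bb H^+)$ is reflexive, by disintegrating it over its centre. Related reflexivity theorems, for semicrossed products over free and free abelian monoids and for Hardy algebras of correspondences, are due to Kakariadis \cite{kak}, Helmer \cite{hel} and Bickerton--Kakariadis \cite{bk}.

In this paper we treat all cancellative monoids. In Section 5 we show (Theorem \ref{main}) that for every such $P$ and every operator $T$ on $\ell^2(P)$,
\[
\dist(T,\cl T_L(P))\le (2+\sqrt2)\sqrt{\ee}\ \sup\{\nor{Q^\perp TQ}: Q\in \operatorname{Lat}\cl T_L(P)\}.
\]
The constant is less than $5.63$. No grading, amenability or approximation property is assumed, and the result extends to every weak-* closed space of operators commuting with the right translations. If $P$ is left amenable and is not a group, the factor $\sqrt\ee$ can be removed (Theorem \ref{amen}). Thus the algebra $\cl T_L(\bb H^+)$ of \cite{akt} is hyperreflexive with constant at most $2+\sqrt2$, and the same number replaces $13$ for the analytic Toeplitz operators. In Section 6 we construct a countable left cancellative monoid whose algebra is not reflexive.

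Sections 2 to 4 contain the tools for the case in which any two left ideals meet. In Section 2 we estimate commutators with isometries. In Section 3 we show that a small perturbation of a vector functional is again a vector functional, given by nearby vectors. In Section 4 we approximate a sum of vector functionals by a single one, while keeping track of its value at $T$. The last two steps rely on the finiteness of the von Neumann algebra of the group of fractions of $P$.

\bigskip

\noindent\textbf{Preliminaries and Notation }
Except in Section 6, $P$ is a cancellative monoid with identity $1$, and $\cl H=\ell^2(P)$ has basis $(\delta_x)_{x\in P}$. The isometries $L_s\delta_x=\delta_{sx}$ and $R_s\delta_x=\delta_{xs}$ generate the weak-* closed algebras $\cl T_L(P)$ and $\cl T_R(P)$. We set
\[
\cl A=\cl T_R(P)'\supseteq \cl T_L(P).
\]

We write $\omega_{x,y}(T)=\sca{Tx,y}$. For a weak-* closed subspace $\cl S\subseteq\cl B(\cl H)$ with preannihilator $\cl S_\perp$, let
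\[
\beta_{\cl S}(T)=\sup\{|\sca{Tx,y}| : \nor x,\nor y\le1,\ \omega_{x,y}\in\cl S_\perp\}
=\sup_{\nor x\le1}\dist(Tx,\cl Sx).
\]
For a unital algebra this is the supremum of $\nor{Q^\perp TQ}$ over its invariant projections. The space $\cl S$ is \emph{reflexive} if it equals $\Rf\cl S=\{T:\beta_{\cl S}(T)=0\}$. It is \emph{hyperreflexive with constant at most $C$} if $\dist(T,\cl S)\le C\beta_{\cl S}(T)$ for all $T$. If $\cl S\subseteq\cl A$ then $\beta_{\cl A}\le\beta_{\cl S}$. By duality,
\begin{equation}\label{dual}
\dist(T,\cl S)=\sup\{|\omega(T)|:\omega\in\cl S_\perp,\ \nor\omega<1\}.
\end{equation}
Every $\omega\in\cl B(\cl H)_*$ with $\nor\omega<1$ can be written as
\begin{equation}\label{series}
\omega=\sum_{j\ge1}\omega_{u_j,v_j},\qquad \sum_j\nor{u_j}^2<1,\quad\sum_j\nor{v_j}^2<1,
\end{equation}
with finitely supported vectors $u_j,v_j$.

Operators act on $n$-tuples of vectors coordinatewise. For $u,v\in\cl H^n$ we denote by $[u,v]$ the functional $A\mapsto\sca{Au,v}$ on $\cl A$. We use the same notation when the coordinates of $v$ lie in a Hilbert space containing $\cl H$. Finally, $\kappa=1+\sqrt2$.

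\section{Commutators and limits at infinity}

\begin{lemma}\label{iso}
Let $V$ be an isometry commuting with $\cl A$, let $T\in\cl B(\cl H)$ and let $x\in\ker V^*$. Then
\[
\nor{(I-V^2V^{*2})(TV-VT)x}\le\kappa\,\beta_{\cl A}(T)\nor x .
\]
\end{lemma}

\begin{proof}
Assume that $\nor x=1$, and put $\zeta=(TV-VT)x$ and $Q=I-VV^*$. For a unit vector $y\in\ker V^*$ and $|\lambda|=r<1$, the vector $y_\lambda=\sum_{k\ge0}\bar\lambda^kV^ky$ is orthogonal to the range of $V-\lambda$. This range contains $\cl A(V-\lambda)x$ and $(V-\lambda)Tx$. Hence
\[
\Big|\Big\langle\sum_{k\ge0}\lambda^kQV^{*k}\zeta,y\Big\rangle\Big|
=|\sca{T(V-\lambda)x,y_\lambda}|
\le\beta_{\cl A}(T)\Big(\frac{1+r^2}{1-r^2}\Big)^{1/2}.
\]
Take the supremum over $y$ and apply Parseval's identity on the circle $|\lambda|=r$. This gives
\[
\nor{Q\zeta}^2+\nor{QV^*\zeta}^2\le\frac{1+r^2}{r^2(1-r^2)}\,\beta_{\cl A}(T)^2 .
\]
The left hand side is $\nor{(I-V^2V^{*2})\zeta}^2$, and the fraction equals $\kappa^2$ when $r^2=\sqrt2-1$.
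\end{proof}

The monoid $P$ is called \emph{right reversible} if $Ps\cap Pt\ne\emptyset$ for all $s,t\in P$. \emph{From here to the end of Section 4, we assume that $P$ is right reversible and is not a group.} By Ore's theorem \cite[Section 1.10]{cp}, $P$ embeds in a group $G=P^{-1}P$. The sets $Pt$ form a filter base on $P$. The expressions ``$s\to\infty$'' and ``for large $s$'' refer to this filter.

Let $\cl K=\ell^2(G)$, let $\Pi$ be the projection of $\cl K$ onto $\cl H$, and let $\rho_g\delta_x=\delta_{xg}$. Note that $\rho_g\rho_s=\rho_{sg}$. We write $\cl M_0$ for the linear span of $\{\rho_g:g\in G\}$ and $\cl R$ for that of $\{\rho_s:s\in P\}$. The operators in the norm closure of $\cl R$ leave $\cl H$ invariant, and their restrictions to $\cl H$ commute with $\cl A$. The von Neumann algebra $\cl M=\cl M_0''$ is finite; we denote its centre-valued trace by $\Phi$.

\begin{lemma}\label{inf}
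(i) If $g\in G$ and $t\in P$, then $sg\in Pt$ for large $s$.

(ii) As $s\to\infty$, $\rho_s\to0$ weakly. If $x\in\cl H$ is finitely supported, then $R_s^*x=0$ for large $s$.

(iii) If $b\in\cl M_0$ and $t\in P$, then $b\rho_s\in\cl R$ and $b\rho_s\cl H\subseteq R_t\cl H$ for large $s$. Moreover, $\nor{\Pi(b\rho_s)^*y}\to0$ for every $y\in\cl H$.
\end{lemma}

\begin{proof}
(i) Write $gt^{-1}=p^{-1}q$ with $p,q\in P$ and take $s\in Pp$.

(ii) Choose $a\in P$ with $a^{-1}\notin P$. If $p\in P$ and $s\in Pap$, then $p\notin Ps$. Thus $Ps$, which contains $s$, misses any given finite set for large $s$. Both claims follow.

(iii) By (ii), $R_s^*\to0$ strongly. Now apply (i) to each of the terms $\rho_{sg}$ of $b\rho_s$.
\end{proof}

A \emph{mean at infinity} is a state on $\ell^\infty(P)$ which takes the value $1$ at the characteristic function of every $Pt$. Such a state extends the limit as $s\to\infty$.

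\begin{lemma}\label{mean}
There is a mean at infinity $\Lim$ such that
\[
\Lim_s\sca{b\rho_s\xi,\rho_s\eta}=\sca{\Phi(b)\xi,\eta},\qquad b\in\cl M,\ \xi,\eta\in\cl K .
\]
\end{lemma}

\begin{proof}
Fix $t\in P$ and $b_1,\dots,b_k\in\cl M$. The closed convex hull of $\{(\rho_s^*b_i\rho_s)_{i\le k}:s\in Pt\}$ in $L^2(\cl M)^k$ is a bounded subset of $\cl M^k$. Conjugation by $\rho_p$, $p\in P$, maps it isometrically into itself, and so fixes its unique element of least norm. The coordinates of this element are therefore central. Since $\Phi$ is constant on the hull, they are the $\Phi(b_i)$.

It follows that there is a net of finitely supported probability measures $\mu$ on $P$, eventually supported in each $Pt$, such that $\sum_s\mu(s)\rho_s^*b\rho_s\to\Phi(b)$ strongly for every $b\in\cl M$. Let $\Lim$ be a weak-* cluster point of this net.
\end{proof}

Averages of the following kind are a standard tool for Toeplitz operators; compare \cite{dav,kp}.

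\begin{proposition}\label{comm}
Let $T\in\cl B(\cl H)$, and let $T_\infty$ be the weak average of the operators $R_s^*TR_s$ with respect to a mean at infinity. Then

(i) $\beta_{\cl S}(T_\infty)\le\beta_{\cl S}(T)$ for every weak-* closed subspace $\cl S\subseteq\cl A$;

(ii) $\nor{T_\infty U-UT}\le\kappa\,\beta_{\cl A}(T)$ for every isometry $U$ commuting with $\cl A$.
\end{proposition}

\begin{proof}
Part (i) holds because $[R_sx,R_sy]=[x,y]$. For (ii), let $x,y$ be unit vectors with $x$ finitely supported, and put $V=R_sU$. Then $V^*x=0$ for large $s$, and $V^{*2}R_sy=U^*R_s^*U^*y\to0$. By Lemma \ref{iso},
\[
|\sca{(R_s^*TR_sU-UT)x,y}|=|\sca{(TV-VT)x,R_sy}|\le\kappa\,\beta_{\cl A}(T)+o(1).
\]
It remains to apply the mean.
\end{proof}

\begin{lemma}\label{col}
For every $u\in\cl H^n$ there is a partial isometry $X:\cl K\to\cl K^n$, with entries $X_j\in\cl M$, whose range contains $\cl Au$.
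\end{lemma}

\begin{proof}
Since $\cl M'$ has a separating vector, there is $\zeta\in\cl K$ with $\sca{a\zeta,\zeta}=\sca{au,u}$ for all $a\in\cl M'$. The map $a\zeta\mapsto au$ extends to a partial isometry $X$ with entries in $\cl M$ and range $\overline{\cl M'u}$.

Let $A\in\cl A$. Regarding $A\delta_1\in L^2(\cl M')$ as an operator affiliated with $\cl M'$, we find projections $e_k\uparrow I$ in $\cl M'$ and operators $a_k\in\cl M'$ such that $e_kA\delta_1=a_k\delta_1$. Applying $\rho_s$, $s\in P$, shows that $e_kA$ and $a_k$ agree on $\cl H$. Hence $Au=\lim_ka_ku$.
\end{proof}

\section{Perturbations of vector functionals}

We use successive corrections, as in the technique of S. Brown \cite{brown}; for commuting isometries see \cite{ber94}. Each correction is found by solving a nearest point problem. For this we need the theorem of Stechkin and Edelstein \cite{ste,ede}: \emph{if $\cl F$ is a non-empty closed subset of a Hilbert space, then the points which have a nearest point in $\cl F$ are dense.}

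\begin{lemma}\label{step}
Let $x_0,y_0\in\cl H$, and let $\psi$ be a weak-* continuous functional on $\cl A$ with $\nor\psi<1$. There exist $\xi,\eta\in\cl H$ of norm at most $4$ such that
\[
\nor{[x_0,y_0]+\psi-[x_0+\xi,y_0+\eta]}<\tfrac12 .
\]
\end{lemma}

\begin{proof}
Let $\eps=1/50$. Choose $n$ and $u,v^0\in\cl H^n$ of norm less than $1$ with $\nor{\psi-[u,v^0]}<\eps$, and $t\in P$ with $\nor{R_t^*y_0}<\eps$. Give $R_t\cl H\oplus\cl H\oplus\cl H^n$ the norm
\[
\nor{(\xi,y,v)}^2=\tfrac1{16}\nor\xi^2+\nor y^2+\nor v^2 ,
\]
and consider its closed subset
\[
\cl F=\{(\xi,y,v):[x_0+\xi,y]+[u,v]=[u,v^0]\},
\]
which contains $(0,0,v^0)$. Choose a point $p=(p_1,p_2,p_3)$, with $\nor p<\eps$ and $2\nor p<1-\nor{v^0}$, which has a nearest point $m=(\xi,y,v)$ in $\cl F$. Then $\nor m\le\nor{v^0}+2\nor p<1$. Put $x=x_0+\xi$ and $\tilde v=v-p_3$.

Let $X$, with entries $X_0,\dots,X_n$, be given by Lemma \ref{col} for the tuple $(x,u_1,\dots,u_n)$. Put $Q=I-XX^*$, and let $q=I-X_0X_0^*$ be its first diagonal entry. Every $(w,w')\in\cl K\oplus\cl K^n$ in the range of $Q$ satisfies
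\begin{equation}\label{null}
[x,w]+[u,w']=0 .
\end{equation}
Let $e$ be the spectral projection of $q$ for $(\frac12,1]$, and let $z$ be the central support of $e$ in $\cl M$. We shall show that $zv$ is small, and that $z^\perp v$ can be absorbed into $y$.

Fix $j\in\{1,\dots,n\}$ and $b\in\cl M_0$, and let $\iota_j:\cl H\to\cl H^n$ be the $j$-th inclusion. For large $s$, put $B_s=b\rho_s\in\cl R$ and $(w,w')=Q(B_s\tilde v_j,0)$. For $0<\theta<1$, define $m'=(\xi',y',v')$ by
\[
\xi'=\xi+\theta B_su_j,\qquad y'=y+\theta\Pi w,\qquad
v'=v+\theta\Pi w'-\theta\iota_j\Pi B_s^*y' .
\]
Since $[B_su_j,y']=[u_j,\Pi B_s^*y']$, equation (\ref{null}) and Lemma \ref{inf} (iii) show that $m'\in\cl F$. As $\Pi B_s^*\Pi=\Pi B_s^*$, we have
\[
m'=m+\theta\,(B_su_j,\ \Pi w,\ \Pi w'-\iota_j\Pi B_s^*y)-\theta^2(0,0,\iota_j\Pi B_s^*w).
\]
When $s\to\infty$, the coefficient of $\theta$ tends weakly to zero and $\Pi B_s^*y$ tends to zero in norm. Also,
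\[
\nor w^2+\nor{w'}^2=\sca{qB_s\tilde v_j,B_s\tilde v_j}=\sca{\Pi B_s^*w,\tilde v_j}.
\]
Therefore
\begin{align*}
0&\le\nor{m'-p}^2-\nor{m-p}^2\\
&\le\theta^2\big(\tfrac1{16}\nor{B_su_j}^2-\sca{qB_s\tilde v_j,B_s\tilde v_j}\big)+O(\theta^3)+o(1),
\end{align*}
where $O(\theta^3)$ is uniform in $s$ and $o(1)$ refers to $s\to\infty$. Apply $\Lim_s$, divide by $\theta^2$ and let $\theta\to0$. By Lemma \ref{mean},
\[
\sca{\Phi(b^*qb)\tilde v_j,\tilde v_j}\le\tfrac1{16}\sca{\Phi(b^*b)u_j,u_j}.
\]
By Kaplansky's density theorem, this holds for all $b\in\cl M$. Take $b=e(\Phi(e)+1/k)^{-1/2}$. Then $b^*qb\ge\frac12b^*b$, and $\Phi(b^*b)\uparrow z$ as $k\to\infty$. Hence $\nor{z\tilde v_j}^2\le\frac18\nor{u_j}^2$. Summing over $j$, we obtain
\begin{equation}\label{zv}
\nor{zv}\le 8^{-1/2}+\eps .
\end{equation}

On the other hand, $qz^\perp\le\frac12z^\perp$, and so $X_0X_0^*\ge\frac12z^\perp$. Since $\cl M$ is finite, $X_0X_0^*$ and $X_0^*X_0$ are unitarily equivalent in $\cl M$. Together with $X^*X\le I$, this gives
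\[
X_0^*X_0\ge\tfrac12z^\perp\ge z^\perp\sum_{j=1}^nX_j^*X_j .
\]
For $A\in\cl A$ the vector $(Ax,Au)$ lies in the range of $X$, and thus $\nor{z^\perp Au}\le\nor{Ax}$. So $Ax\mapsto\sca{Au,z^\perp v}$ is a well defined functional of norm at most $1$ on $\cl Ax$, and there is $y_1\in\cl H$ with $\nor{y_1}\le1$ and $[u,z^\perp v]=[x,y_1]$.

Put $\eta=y+y_1$. Then $\nor\xi\le4$, $\nor\eta\le2$, and
\[
[x_0,y_0]+\psi-[x,y_0+\eta]=(\psi-[u,v^0])+[u,zv]-[\xi,y_0].
\]
Since $\xi\in R_t\cl H$, we have $\nor{[\xi,y_0]}\le\nor\xi\nor{R_t^*y_0}\le4\eps$. By (\ref{zv}), the total norm is at most $8^{-1/2}+6\eps<\frac12$.
\end{proof}

\begin{theorem}\label{open}
Let $x,y\in\cl H$ and let $\psi$ be a weak-* continuous functional on $\cl A$. There exist $x',y'\in\cl H$ such that
\[
[x',y']=[x,y]+\psi,\qquad \nor{x'-x},\ \nor{y'-y}\le14\nor\psi^{1/2}.
\]
\end{theorem}

\begin{proof}
By scaling, Lemma \ref{step} replaces an error of norm less than $r^2$ by one of norm less than $r^2/2$, and moves each vector by at most $4r$. Iterate and pass to the limit, noting that $4\sum_{k\ge0}2^{-k/2}<14$.
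\end{proof}

\begin{corollary}\label{almost}
Let $\cl S\subseteq\cl A$ be a weak-* closed subspace. For all $T\in\cl B(\cl H)$ and $x,y\in\cl H$,
\[
|\sca{Tx,y}|\le\beta_{\cl S}(T)\nor x\nor y
+448\nor T\big(\nor{\omega_{x,y}|_{\cl S}}\,\nor x\nor y\big)^{1/2}.
\]
\end{corollary}

\begin{proof}
We may assume that $\nor x=\nor y=1$. Let $r^2>\nor{\omega_{x,y}|_{\cl S}}$. The functional $-\omega_{x,y}|_{\cl S}$ has a weak-* continuous extension to $\cl A$ of norm less than $r^2$. Theorem \ref{open} gives $x',y'$, within $14r$ of $x,y$, such that $\omega_{x',y'}\in\cl S_\perp$. Hence
\begin{align*}
|\sca{Tx,y}|&\le\beta_{\cl S}(T)(1+14r)^2+\nor T(28r+196r^2)\\
&\le\beta_{\cl S}(T)+2\nor T(28r+196r^2).
\end{align*}
Let $r^2$ decrease to $\nor{\omega_{x,y}|_{\cl S}}$, which is at most $1$.
\end{proof}

\section{Approximation by vector functionals}

In this section we fix $T\in\cl B(\cl H)$, put $\beta=\beta_{\cl A}(T)$, and let $T_\infty$ be as in Proposition \ref{comm}. All random variables take finitely many values, and $\bb E$ denotes expectation. Our aim is the following result.

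\begin{theorem}\label{random}
Let $u,v^0\in\cl H^n$ have norm at most $1$, and let $\tau>0$. There exist random vectors $x,x',y\in\cl H$ and $v\in\cl H^n$ such that
\[
[u,v^0]=[x,y]+[u,v],\qquad \sca{Tu,v^0}=\sca{x',y}+\sca{Tu,v},
\]
and
\[
\bb E\nor x^2\le\tau,\qquad \bb E\nor{T_\infty x-x'}^2\le\kappa^2\beta^2\tau,\qquad
\bb E(\nor y^2+\nor v^2)\le\ee/\tau .
\]
\end{theorem}

We shall take $x=Wu$ and $x'=WTu$, where $W$ is a random row built in small steps. Here a \emph{row} is an operator $\cl K^n\to\cl K$ with entries in $\cl R$. If $W$ is a row, or an element of the norm closure of $\cl R$, we write $\Delta(W)=T_\infty W-WT$, acting on $\cl H^n$ or on $\cl H$ respectively.

Let $\cl C$ be the set of selfadjoint central elements of $\cl M_0$ of norm less than $1$. The steps will be made from the operators in the next lemma.

\begin{lemma}\label{cut}
(i) Every central projection of $\cl M$ is in the strong closure of $\cl C$.

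(ii) Let $c\in\cl C$ and $d=I-c^2$, and let $t\in P$ satisfy $c\rho_t\in\cl R$. For large $r$ we have $d\rho_r\in\cl R$ and
\[
\nor{\Delta(\rho_pc\rho_t)\xi}^2+\nor{\Delta(\rho_pd\rho_r)\xi}^2\le\kappa^2\beta^2\nor\xi^2,
\qquad p\in P,\ \xi\in\cl H .
\]
\end{lemma}

\begin{proof}
(i) The operator $\Phi(\rho_g)$ is the average of $\rho$ over the conjugacy class of $g$ if this class is finite, and is zero otherwise. So $\Phi(\cl M_0)\subseteq\cl M_0$. Apply Kaplansky's theorem and then $\Phi$, which is strongly continuous on bounded sets.

(ii) For large $r$, the element $r'=rt^{-1}$ is in $P$ and $c\rho_{r'}\in\cl R$. For $|\lambda|=1$ the operator
\[
U_\lambda=\rho_p\rho_t(c+\lambda\rho_{r'})(I+\lambda c\rho_{r'})^{-1}
=\rho_pc\rho_t+\lambda\rho_pd\rho_r+\cdots
\]
is unitary, because $c$ is selfadjoint and central. It lies in the norm closure of $\cl R$. Proposition \ref{comm} (ii) gives $\nor{\Delta(U_\lambda)\xi}\le\kappa\beta\nor\xi$, and the claim follows from Parseval's identity in $\lambda$.
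\end{proof}

Fix $u,v^0$ as in Theorem \ref{random}. Let $N$ be the projection of $\cl K^n$ onto $\overline{\cl Au}+\bb C\,Tu\subseteq\cl H^n$, and let $X$ be given by Lemma \ref{col} for $u$. The operator $N(I-XX^*)$ has rank at most one. Hence, along any bounded weakly null net of vectors $\xi\in\cl K^n$,
\begin{equation}\label{far}
\nor{N\xi}\le\nor{X^*\xi}+o(1).
\end{equation}
For a row $W$, define
\[
F(W)=\min_{y\in\cl K}\big(\nor y^2+\nor{N(v^0-W^*y)}^2\big)\le1 .
\]
Since $NW^*=NW^*\Pi$, the minimiser $y=y(W)$ belongs to $\cl H$. We put $v=v(W)=N(v^0-W^*y)$, so that $F(W)=\nor y^2+\nor v^2$.

Let $\gamma_1,\dots,\gamma_n,\gamma'_1,\dots,\gamma'_n$ be independent and uniformly distributed on $\{\pm1,\pm i\}$. We regard $\gamma=(\gamma_j)$ and $\gamma'=(\gamma'_j)$ as rows with scalar entries.

\begin{lemma}\label{gain}
Let $W$ be a row, $y=y(W)$, $v=v(W)$, and let $\sigma,\eps>0$. There exists $c\in\cl C$ with the following property. If $h>0$, $c\rho_t\in\cl R$, $d=I-c^2$ and
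\begin{equation}\label{new}
W_{s,r}=\rho_sW+\sqrt h\,(c\rho_t\gamma+d\rho_r\gamma'),
\end{equation}
then
\[
\Lim_s\Lim_r\bb EF(W_{s,r})\le(1+h\sigma^2+36n^2h^2)F(W)-2h\sigma\nor v^2+h\eps .
\]
\end{lemma}

\begin{proof}
We first compute with an arbitrary $c\in\cl C$. Put $Y=WX\in\cl M$ and
\[
q=(I+YY^*)^{-1},\qquad q'=(I+Y^*Y)^{-1},\qquad \bar q=\Phi(q)=\Phi(q').
\]
Write $C=c\rho_t\gamma$, $D=d\rho_r\gamma'$, $k=X^*C^*\rho_sy$ and $l=\rho_s^*Dv$. We estimate $F(W_{s,r})$ by means of the vector $y'=\rho_sy+\sqrt h\,a$, where $a=a_1+a_2+a_3$ and
\[
a_1=Cv,\qquad a_2=-\rho_sYq'k,\qquad a_3=\rho_sql .
\]
We have
\[
N(v^0-W_{s,r}^*y')=v-\sqrt h\,N\big(W^*\rho_s^*a+(C+D)^*\rho_sy\big)-hN(C+D)^*a .
\]
The vectors $a_1,a_2,a_3$ are linear in $\gamma,\bar\gamma,\gamma'$ respectively. The $4n$ random variables $\gamma_j,\bar\gamma_j,\gamma'_j,\bar\gamma'_j$ are orthonormal, and terms of odd degree in them have mean zero. Moreover, $\nor{C+D}^2\le4n$ and $\nor a^2\le9nF(W)$. Expanding the squares therefore gives
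\[
\bb EF(W_{s,r})\le F(W)+h(I_1+I_2+I_3)+36n^2h^2F(W),
\]
where
\begin{align*}
I_1&=\bb E\big(\nor{NW^*\rho_s^*a_1}^2-\nor{Cv}^2\big),\\
I_2&=\bb E\big(\nor{Yq'k}^2+\nor{N(C^*\rho_sy-W^*Yq'k)}^2\big),\\
I_3&=\bb E\big(\nor{ql}^2+\nor{NW^*ql}^2-2\sca{ql,l}+\nor{ND^*\rho_sy}^2\big).
\end{align*}
The first two terms do not depend on $r$.

Since $a_1\in\cl H$, we have $NW^*\rho_s^*a_1=NW^*R_s^*a_1\to0$. Thus $\Lim_sI_1=-\nor{cv}^2$.

The vector $C^*\rho_sy-W^*Yq'k$ tends weakly to zero as $s\to\infty$, and $X^*$ maps it to $k-Y^*Yq'k=q'k$. Also $\nor{Yq'k}^2+\nor{q'k}^2=\sca{q'k,k}$. By (\ref{far}) and Lemma \ref{mean},
\[
\Lim_sI_2\le\Lim_s\bb E\sca{q'k,k}
=\sum_{j=1}^n\sca{c^2\Phi(X_jq'X_j^*)y,y}\le\sca{c^2\bar qy,y}.
\]
The last step uses the trace property of $\Phi$ and $X^*X\le I$.

Now fix $s$ and let $r\to\infty$. Then $l\to0$ weakly, and $\nor{ND^*\rho_sy}\to0$ by Lemma \ref{inf} (iii). Since $\nor{ql}^2+\nor{Y^*ql}^2=\sca{ql,l}$, we obtain in the same way
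\[
\Lim_rI_3\le-\Lim_r\bb E\sca{ql,l}=-\sca{d^2\bar qv,v}.
\]

Identify the centre of $\cl M$ with $L^\infty(\Omega)$. Let $\phi,\psi\in L^1(\Omega)$ be the densities of the positive functionals $b\mapsto\sca{bv,v}$ and $b\mapsto\sca{by,y}$ on it. We have shown that
\[
-\Lim_s\Lim_r(I_1+I_2+I_3)\ge\int_\Omega\big(c^2(\phi-\bar q\psi)+(1-c^2)^2\bar q\phi\big).
\]
If $c$ is replaced by the characteristic function of $\{\bar q(\phi+\psi)<\phi\}$, the integrand is at least
\[
\frac{\phi^2}{\phi+\psi}\ge2\sigma\phi-\sigma^2(\phi+\psi),
\]
where $0/0=0$. The right hand side has integral $2\sigma\nor v^2-\sigma^2F(W)$. By Lemma \ref{cut} (i), some $c\in\cl C$ achieves this lower bound up to $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
For $\tau>0$, let $\cl W_\tau$ be the class of random rows $W$ such that
\[
\bb E\nor{Wu}^2\le\tau\quad\text{and}\quad
\bb E\nor{\Delta(\rho_pW)u}^2\le\kappa^2\beta^2\tau\quad\text{for all }p\in P .
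\]
It contains $0$. Put $f(\tau)=\inf\{\bb EF(W):W\in\cl W_\tau\}\le1$, and let $\sigma(\tau)\in(0,1)$ be the solution of $\tau\sigma^2=1-\sigma$. We claim that
\begin{equation}\label{ode}
f(\tau+h)\le\big(1-h\sigma(\tau+h)^2+36n^2h^2\big)f(\tau),\qquad \tau>0,\ 0<h\le1 .
\end{equation}
Let $W\in\cl W_\tau$, $y=y(W)$, $v=v(W)$ and $\sigma=\sigma(\tau+h)$.

Suppose first that $\bb E\nor v^2\le\sigma\bb EF(W)$. Put $\lambda=(1+h/\tau)^{1/2}$. Then $\lambda W\in\cl W_{\tau+h}$, and using $y/\lambda$ in the definition of $F(\lambda W)$ gives
\[
\bb EF(\lambda W)\le\bb EF(W)-\frac h{\tau+h}\bb E\nor y^2\le(1-h\sigma^2)\bb EF(W).
\]

Suppose next that $\bb E\nor v^2>\sigma\bb EF(W)$. For each of the finitely many values of $W$, choose $c$ as in Lemma \ref{gain}. Then choose a single $t$ such that $c\rho_t\in\cl R$ for all these $c$. Define $W_{s,r}$ by (\ref{new}), with $\gamma,\gamma'$ independent of $W$. Since $s$ is not random, orthogonality and Lemma \ref{cut} (ii) show that, for large $r$ and all $s,p\in P$,
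\begin{align*}
\bb E\nor{\Delta(\rho_pW_{s,r})u}^2
&=\bb E\nor{\Delta(\rho_{sp}W)u}^2\\
&\quad+h\sum_{j=1}^n\bb E\big(\nor{\Delta(\rho_pc\rho_t)u_j}^2+\nor{\Delta(\rho_pd\rho_r)u_j}^2\big)\\
&\le\kappa^2\beta^2(\tau+h).
\end{align*}
Similarly $\bb E\nor{W_{s,r}u}^2\le\tau+h$, because $c^2+d^2\le I$. So $W_{s,r}\in\cl W_{\tau+h}$ for large $r$. Averaging the estimate of Lemma \ref{gain} over $W$, we get
\[
f(\tau+h)\le\Lim_s\Lim_r\bb EF(W_{s,r})\le(1-h\sigma^2+36n^2h^2)\bb EF(W)+h\eps .
\]
As $\eps$ and $W$ are arbitrary, (\ref{ode}) follows.

Iterate (\ref{ode}) with step $h=\tau/k$ and let $k\to\infty$. The change of variable $\theta=(1-\sigma)/\sigma^2$ then gives
\[
f(\tau)\le\exp\Big(-\int_0^\tau\sigma(\theta)^2\,d\theta\Big)
=\sigma(\tau)^2\ee^{1-\sigma(\tau)}<\frac\ee\tau .
\]
Choose $W\in\cl W_\tau$ with $\bb EF(W)\le\ee/\tau$, and put $x=Wu$, $x'=WTu$, $y=y(W)$, $v=v(W)$. The three estimates hold by construction. The two identities hold because $v^0-W^*y-v$ is orthogonal to $\cl Au$ and to $Tu$, and $WAu=Ax$ for $A\in\cl A$.
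\end{proof}

\section{Hyperreflexivity of $\cl T_L(P)$}

We now return to an arbitrary cancellative monoid. Two cases were excluded in the preceding sections, and in both of them hyperreflexivity is known. If $P$ is not right reversible, Bercovici's theorem \cite{ber98} even gives the constant $3$; for groups see \cite{chr}. We include short proofs of the bounds that we need.

\begin{proposition}\label{free}
If $P$ is not right reversible, every weak-* closed subspace $\cl S\subseteq\cl A$ is hyperreflexive with constant at most $2+\sqrt2$.
\end{proposition}

\begin{proof}
If $Ps\cap Pt=\emptyset$, the sets $Pst^k$, $k\ge0$, are pairwise disjoint. Let $\omega\in\cl S_\perp$ be as in (\ref{series}). Choose distinct isometries $V_j$ among the $R_{st^k}$ with $V_j^*u_j=V_j^*v_j=0$. For any signs $\epsilon_j$, the vectors $x=\sum_j\epsilon_jV_ju_j$ and $y=\sum_j\epsilon_jV_jv_j$ lie in the unit ball and $[x,y]=\omega|_{\cl A}$. Averaging over the signs gives $|\sum_j\sca{TV_ju_j,V_jv_j}|\le\beta_{\cl S}(T)$. By Lemma \ref{iso},
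\[
|\sca{TV_ju_j,V_jv_j}-\sca{Tu_j,v_j}|\le\kappa\,\beta_{\cl S}(T)\nor{u_j}\nor{v_j}.
\]
Hence $|\omega(T)|\le(1+\kappa)\beta_{\cl S}(T)$, and (\ref{dual}) applies.
\end{proof}

In the next proof, the second order expansion at an almost extremal unitary and the use of polar decompositions come from work on the noncommutative Grothendieck inequality and the similarity problem \cite{chr,haa83,haa85}.

\begin{proposition}\label{group}
If $P$ is a group, every weak-* closed subspace $\cl S\subseteq\cl A$ is hyperreflexive with constant at most $\pi+(1+\pi^2/2)^{1/2}<5.58$.
\end{proposition}

\begin{proof}
Here $\cl M=\cl T_R(P)$ is a finite von Neumann algebra and $\cl A=\cl M'$. Let $\beta=\beta_{\cl S}(T)$. If $e\in\cl M$ is a projection, then $\nor{Te-eT}=\nor{e^\perp Te-eTe^\perp}\le\beta$. So the commutator of $T$ with a symmetry in $\cl M$ has norm at most $2\beta$. Every unitary $U\in\cl M$ is an integral of symmetries,
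\[
U=\frac14\int_0^{2\pi}\ee^{i\theta}\operatorname{sgn}\re(\ee^{-i\theta}U)\,d\theta
\qquad(\operatorname{sgn}0=1),
\]
and hence $\nor{TU-UT}\le\pi\beta$.

Let $\omega\in\cl S_\perp$ be as in (\ref{series}). As in the proof of Lemma \ref{col}, we have $u_j=X_j\zeta$, where $\nor\zeta\le1$, $X_j\in\cl M$ and $\sum_jX_j^*X_j\le I$. Write $X_j=U_jh_j$ with $U_j\in\cl M$ unitary and $h_j=|X_j|$.

The vectors $U^*TU\zeta$, for unitary $U\in\cl M$, form a set of diameter at most $\pi\beta$, and each is within $\beta$ of $\overline{\cl S\zeta}$. By Jung's theorem \cite{rou}, a set of diameter $D$ in a Hilbert space lies in a closed ball of radius $D/\sqrt2$. Apply this to the projection of our set onto $\overline{\cl S\zeta}$. Given $\eps>0$, we find $A\in\cl S$ such that $S=T-A$ satisfies
\[
\mu:=\sup_U\nor{SU\zeta}\le(1+\pi^2/2)^{1/2}\beta+\eps .
\]
Averaging the two inequalities $\nor{SU\ee^{\pm i\theta h_j}\zeta}^2\le\mu^2$ yields
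\[
\nor{SUh_j\zeta}^2\le\re\sca{SUh_j^2\zeta,SU\zeta}+\theta^{-2}(\mu^2-\nor{SU\zeta}^2)+O(\theta^2),
\]
uniformly in $U$. The positive contraction $\sum_{j\le n}h_j^2$ is an average of two unitaries. Summing over $j\le n$, and choosing first $\theta$ and then $U$, we therefore get $\inf_U\sum_{j\le n}\nor{SUh_j\zeta}^2\le\mu^2$. Commuting $S$ with $U_jU^*$ gives
\[
\nor{Su_j}\le\nor{SUh_j\zeta}+\pi\beta\nor{h_j\zeta}.
\]
Thus $(\sum_{j\le n}\nor{Su_j}^2)^{1/2}\le\mu+\pi\beta$ for all $n$, and $|\omega(T)|=|\omega(S)|\le\mu+\pi\beta$.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be a cancellative monoid and let $\cl S$ be a weak-* closed subspace of $\cl T_R(P)'$. Then
\[
\dist(T,\cl S)\le(2+\sqrt2)\sqrt\ee\ \beta_{\cl S}(T),\qquad T\in\cl B(\ell^2(P)).
\]
In particular, $\cl T_L(P)$ is hyperreflexive, and hence reflexive.
\end{theorem}

\begin{proof}
Since $(2+\sqrt2)\sqrt\ee>5.58$, Propositions \ref{free} and \ref{group} allow us to assume that $P$ is right reversible and is not a group. Let $\omega\in\cl S_\perp$ with $\nor\omega<1$, and let $\eps>0$. Choose $u,v^0$ in the unit ball of some $\cl H^n$ with $\nor{\omega-\sum_j\omega_{u_j,v^0_j}}<\eps$, and apply Theorem \ref{random} with $\tau=\ee/\eps^2$. By the Cauchy--Schwarz inequality,
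\[
\bb E\nor x\nor y\le\sqrt\ee,\qquad
\bb E\nor{T_\infty x-x'}\nor y\le\kappa\sqrt\ee\,\beta_{\cl S}(T),\qquad
\bb E\nor v\le\eps .
\]
The two identities in that theorem give $\nor{\omega_{x,y}|_{\cl S}}\le\eps+\nor v$ and
\[
|\omega(T)|\le|\sca{T_\infty x,y}|+\nor{T_\infty x-x'}\nor y+(\eps+\nor v)\nor T .
\]
Estimate the first term by Corollary \ref{almost} and Proposition \ref{comm} (i), and take expectations. We obtain
\[
|\omega(T)|\le(1+\kappa)\sqrt\ee\,\beta_{\cl S}(T)+448\nor T(2\eps\sqrt\ee)^{1/2}+2\eps\nor T .
\]
Let $\eps\to0$ and use (\ref{dual}).
\end{proof}

Recall that $P$ is \emph{left amenable} if there is a state on $\ell^\infty(P)$ which is invariant under the maps $f\mapsto f(p\,\cdot)$, $p\in P$. For such monoids Section 4 can be bypassed.

\begin{theorem}\label{amen}
Let $P$ be a left amenable cancellative monoid which is not a group. Then every weak-* closed subspace $\cl S$ of $\cl T_R(P)'$ is hyperreflexive with constant at most $2+\sqrt2$.
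\end{theorem}

\begin{proof}
By Proposition \ref{free}, we may assume that $P$ is right reversible. A left invariant mean gives mass $1$ to each $pP$, so any two of these sets meet. Hence $G=PP^{-1}$, and for each finite set $E\subseteq G$ there is $s\in P$ with $Es\subseteq P$.

If $m$ is a left invariant mean, so is $f\mapsto m(f(\cdot\,t))$. A cluster point of these means as $t\to\infty$ is a left invariant mean at infinity, and we use it to define $T_\infty$. Then $T_\infty$ belongs to the space
\[
\cl X=\{C\in\cl B(\cl H):R_p^*CR_p=C\text{ for all }p\in P\},
\]
which also contains $\cl A$. Each $C\in\cl X$ is the compression to $\cl H$ of an operator $\tilde C\in\cl M'$ of the same norm. Indeed, for finitely supported $\xi,\eta\in\cl K$, put $\sca{\tilde C\xi,\eta}=\sca{C\rho_s\xi,\rho_s\eta}$, where $s\in P$ moves both supports into $P$. The value does not depend on $s$, since $sP\cap s'P\ne\emptyset$, and it is unchanged when $\rho_p$, $p\in P$, is applied to both vectors.

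Let $\omega\in\cl S_\perp$ with $\nor\omega<1$, and let $\eps>0$. The normal functional $a\mapsto\omega(\Pi a|_{\cl H})$ on $\cl M'$ is given by a pair of vectors in the unit ball of $\cl K$. Approximate them by finitely supported vectors and apply a suitable $\rho_s$. This produces $x,y$ in the unit ball of $\cl H$ with
\[
|\omega(C)-\sca{Cx,y}|\le\eps\nor C,\qquad C\in\cl X .
\]
By Corollary \ref{almost} and Proposition \ref{comm} (i),
\[
|\omega(T_\infty)|\le\beta_{\cl S}(T)+(448\sqrt\eps+\eps)\nor T .
\]
Finally, $\nor{T-T_\infty}\le\kappa\,\beta_{\cl S}(T)$ by Proposition \ref{comm} (ii) with $U=I$. Letting $\eps\to0$, we get $|\omega(T)|\le(1+\kappa)\beta_{\cl S}(T)$.
\end{proof}

The Heisenberg semigroup of \cite{akt} is $\bb H^+=\{w^nu^kv^m:n\in\bb Z,\ k,m\in\bb Z_+\}$, where $w$ is central and $uv=wvu$.

\begin{corollary}
The algebra $\cl T_L(\bb H^+)$, the algebras of analytic Toeplitz operators on $H^2(\bb T^d)$ for $d\ge1$, and all their weak-* closed subspaces are hyperreflexive with constant at most $2+\sqrt2$.
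\end{corollary}

\begin{proof}
The sets $\{w^nu^kv^m:|n|\le j^2,\ 0\le k,m\le j\}$ form a left F\o lner sequence in $\bb H^+$, so $\bb H^+$ is left amenable. So is the commutative monoid $\bb Z_+^d$.
\end{proof}

\begin{remark}
{\rm We do not know the best constants in Theorems \ref{main} and \ref{amen}. The constant in Theorem \ref{main} cannot be smaller than $\sqrt{3/2}$. Indeed, $\cl T_L(\bb Z/3\bb Z)$ is unitarily equivalent to the algebra of diagonal $3\times3$ matrices, which has this distance constant \cite{do}.}
\end{remark}

\section{Other semigroups}

The definition of $\cl T_L(P)$ requires only left cancellation. We show that Theorem \ref{main} does not extend to this generality.

Let $\alpha:\bb Z\to\bb Z$ be the translation $\alpha(k)=k+1$, and let $\Gamma$ be the group of permutations generated by $\alpha$ and the transpositions. Fix an injection $b:\bb Z\to\bb Z$ with range in $\bb Z_+$. Put
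\[
J=\{g_0bg_1\cdots bg_k:k\ge1,\ g_i\in\Gamma\},\qquad P=\{\alpha^n:n\ge0\}\cup J .
\]
Under composition, $P$ is a countable monoid. It consists of injective maps, so it is left cancellative. The range of each element of $J$ is bounded below.

\begin{theorem}
For this monoid, neither $\cl T_L(P)$ nor its closure in the weak operator topology is reflexive.
\end{theorem}

\begin{proof}
Let $E$ be the projection of $\ell^2(P)$ onto $\ell^2(J)$. Fix $p\in J$ and put $p_k=pt_k$, where $t_k$ is the transposition of $-k$ and $-k-1$. The $p_k$, $k\ge1$, are distinct elements of $J$, and so $L_{p_k}\delta_{\alpha^n}\to0$ weakly for each $n$. If $x\in J$, then $p_kx=px$ for all sufficiently large $k$. Hence $L_{p_k}\to L_pE$ in the weak-* topology, and $L_pE^\perp\in\cl T_L(P)$.

Let $\xi\in\ell^2(P)$ be such that $E^\perp\xi=\sum_{n\ge0}f_n\delta_{\alpha^n}$ is non-zero, and put $f=\sum_nf_nz^n\in H^2$. For $p\in J$, the elements $p\alpha^m$, $m\in\bb Z$, of $J$ are distinct. Identify the closed span of the $\delta_{p\alpha^m}$ with $L^2(\bb T)$ by $\delta_{p\alpha^m}\mapsto z^m$. Then $L_{p\alpha^m}E^\perp\xi$ corresponds to $z^mf$. Since $f\ne0$ almost everywhere, these functions span a dense subspace of $L^2(\bb T)$. Thus the closure of $\cl T_L(P)\xi$ contains $\ell^2(J)$. It follows that every operator $T$ with $T=ETE^\perp$ lies in $\Rf\cl T_L(P)$.

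One such operator is $T\xi=\sca{\xi,\delta_1}\delta_b$, where $1=\alpha^0$. The isometry $R:\delta_x\mapsto\delta_{x\alpha}$ commutes with every $L_p$, but $TR=0\ne RT$. So $T$ is not in the weak closure of $\cl T_L(P)$.
\end{proof}

\end{document}
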